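# Holomorphic torsion and closed geodesics by heat kernels alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar expressed the holomorphic torsion of a compact Hermitian locally symmetric manifold, divided by its $L^2$-torsion, as the leading coefficient of a zeta function of closed geodesics. We give a short proof in all ranks. It uses no infinite-dimensional representation theory and makes no case distinctions.

## 1. Introduction

We reprove the main theorem of Deitmar's memoir [D1, Theorem 5.5.2]. The printed statement needs corrections, most of which Deitmar made in [D2]. Section 8 lists them.

**Previous proofs.** Fried [F] treated rank one by heat kernels. The general proof in [D1, D2] uses:

- Harish-Chandra's Fourier inversion and limit formulas for orbital integrals;
- the Plancherel theorem and Kostant's theorem;
- Euler–Poincaré functions and the Hecht–Schmid character formula;
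- a case analysis of parabolic subgroups.

The published version [D3] rests on Deitmar's higher rank Lefschetz formula. Moscovici and Stanton [MS] use heat kernels and allow homogeneous coefficients. They assume, however, that there is one class of cuspidal maximal parabolic subgroups, and they need an Ansatz that fails for some groups. According to the introduction of [D3], the obstacle for heat kernels is to separate the contributions of different Cartan subgroups.

**What is new.** We remove this obstacle. The virtual representation defining the torsion has character

$$\sum_q(-1)^{q+1}q\,\Lambda^q\mathfrak p_+=\sum_{\beta}\xi_\beta,\qquad \xi_\beta=e^\beta\prod_{\beta'\ne\beta}(1-e^{\beta'}),\tag{1}$$

where $\beta,\beta'$ run over the positive noncompact roots. We apply Weyl's antisymmetrization to each summand separately. Each resulting virtual bundle sees only one Cartan subgroup, and its heat trace is that of a single Selberg zeta function. The proof does not require the lattice to be neat.

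Lifting representations to the maximal compact subgroup is an idea from [F, BO, S]. A sum over noncompact roots also appears in Köhler's work on the compact dual [K].

We use basic facts on symmetric spaces, heat kernels and Weyl's formulas. We also use the following classical results, each stated where needed: the formulas of Kuga, Parthasarathy and Gangolli, Bott's index and residue formulas, the local equivariant index theorem, and Gromov's spectral gap.

## 2. The theorem

### Notation

Let $X=G/K$ be Hermitian symmetric of noncompact type and complex dimension $m$, with $G$ connected and adjoint. Lie algebras are complex, and a subscript $\mathbb R$ marks the real form. Write $\mathfrak g=\mathfrak p_-\oplus\mathfrak k\oplus\mathfrak p_+$, where $\mathfrak p_+$ is the holomorphic tangent space. Let $Z_+$ denote the $\mathfrak p_+$-component of $Z\in\mathfrak p$. The metric comes from an invariant form $\langle\,,\rangle$ with Casimir operator $\Omega$.

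Fix a maximal torus $T\subset K$ and a positive system containing the set $\Psi$ of roots of $\mathfrak p_+$. Let $\rho$ be its half sum and $W$ the Weyl group of $K$.

Each $W$-orbit in $\Psi$ contains exactly one dominant root $\beta$. For such a $\beta$, take an $\mathfrak{sl}_2$-triple $(U_+,H,U_-)$ with $U_+\in\mathfrak g_\beta$ and $U_-=\overline{U_+}$. Put
$$Y=U_++U_-,\qquad A=\exp\mathbb RY,\qquad B=\ker e^\beta\subset T,\qquad \rho_\beta=\langle\rho,\beta\rangle/|\beta|.$$
The groups $AB$ represent the conjugacy classes of Cartan subgroups of split rank one.

Write the centralizer of $Y$ as $M\times A$ with $\mathfrak m\perp Y$. Put $K_M=K\cap M$ and $X_M=M/K_M$, and write $\mathfrak m=\mathfrak k_M\oplus\mathfrak p_M$. Let $\mathfrak n$ be the sum of the positive eigenspaces of $\operatorname{ad}Y$. Let $K_H$ be the centralizer of $H$ in $K$. It is connected, and its Weyl group $W_H$ is the stabilizer of $\beta$ in $W$.

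Since $\mathfrak p_\pm$ are abelian, the eigenspace decompositions of $\operatorname{ad}H$ are
$$\mathfrak p_+=V_0\oplus V_1\oplus V_2,\qquad \mathfrak k=\mathfrak k^{-1}\oplus\mathfrak k^0\oplus\mathfrak k^1.$$
Let $V_2'$ be the orthogonal complement of $U_+$ in $V_2$, and put $V=V_0\oplus V_2'$. We record three facts. A superscript $k$ denotes the fixed points of $k$.

**(S1)** The group $K_M$ fixes $U_\pm$, so it lies in $K_H$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}U_+$ maps $\mathfrak k^{-1}$ bijectively to $V_1$. Also, the centralizer of $Y$ in $\mathfrak p$ is the sum of $V_0\oplus\overline{V_0}$ and the graph of an isomorphism $V_2\to\overline{V_2}$. So, as $K_M$-modules,
$$\mathfrak k^{-1}\cong V_1,\qquad \mathfrak p_M\cong V\oplus\overline{V_0},$$
and $Z\mapsto Z_+$ embeds $\mathfrak p_{M,\mathbb R}$ in $V$. Exterior and interior multiplication by $\sqrt2Z_+$ make $\Lambda^*V$ a graded Clifford module for $\mathfrak p_{M,\mathbb R}$.

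**(S2)** The Cayley transform carries $H$ to $Y$ and commutes with $B$. So the roots of $(\mathfrak m,\mathfrak b)$ are the roots orthogonal to $\beta$. The positive ones are the positive roots of $K_H$ and the weights of $V_0$. The remaining positive roots are permuted by $\alpha\mapsto-s_\beta\alpha$. Hence $\rho=\rho_M+\rho_\beta\,\beta/|\beta|$. Half the trace on $\mathfrak n$ vanishes on $\mathfrak m$ and equals $\rho_\beta$ at $Y/|Y|$.

**(S3)** If $k\in K_M$ and $\operatorname{rank}\mathfrak k_M^k=\operatorname{rank}\mathfrak m^k$, then $k$ is $K_M$-conjugate into $B$. Indeed, $\mathbb CY\oplus\mathfrak m^k$ is the centralizer of the semisimple element $e^Yk$, so it has full rank. Thus a conjugate of $k$ centralizes $\mathfrak b$. It also centralizes $H$, so it lies in $T\cap K_M=B$.

### Zeta functions

Let $\Gamma\subset G$ be a torsion-free cocompact lattice, let $X_\Gamma=\Gamma\backslash X$, and let $\varphi$ be a finite-dimensional unitary representation of $\Gamma$.

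Let $\mathcal E_\beta$ be the set of conjugacy classes $[\gamma]$ of $\Gamma$ such that $\gamma$ is $G$-conjugate to $\exp(\ell_\gamma Y/|Y|)\,k$ with $\ell_\gamma>0$ and $k\in B$. We identify $\gamma$ with this conjugate. The closed geodesics in the class have length $\ell_\gamma$ and form the manifold $X_\gamma=\Gamma_\gamma\backslash(A\times X_M^k)$. Put
$$\chi_\gamma=\ell_\gamma^{-1}\operatorname{vol}(X_\gamma)\,\mathbf e(X_M^k),$$
where $\mathbf e$ is the constant Gauss–Bonnet integrand.

Let $W_k$ be the Weyl group of $(\mathfrak m^k,\mathfrak b)$. For a virtual representation $\sigma$ of $K_H$, put
$$f_\sigma(b)=\frac{\operatorname{tr}\sigma(b)}{\det(1-b^{-1}|V_0)}\quad(b\in B),\qquad \operatorname{Av}_kf=\lim_{x\to0}\frac1{|W_k|}\sum_{w\in W_k}f(ke^{wx}).$$
The limit exists for $f_\sigma$, because $f_\sigma(ke^x)$ times the product of the positive roots of $\mathfrak m^k$ is analytic at $x=0$. Define
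$$Z_{\beta,\sigma}(s)=\exp\Big(-\sum_{[\gamma]\in\mathcal E_\beta}\frac{\operatorname{tr}\varphi(\gamma)\,\chi_\gamma\operatorname{Av}_kf_\sigma}{\det(1-\gamma^{-1}|\mathfrak n)}\,e^{-s\ell_\gamma}\Big).$$
For $0\le l\le\dim V_1$, let $Z_{\beta,l}=Z_{\beta,\Lambda^l\mathfrak k^{-1}}$ and $d_{\beta,l}=\rho_\beta-l|\beta|/2$. Set
$$Z_\beta(s)=\prod_lZ_{\beta,l}(s+d_{\beta,l})^{(-1)^l},\qquad Z(s)=\prod_{\beta\in\Psi\text{ dominant}}Z_\beta(s+\rho_\beta).$$

### Torsion

Let $\Delta_q=2(\bar\partial+\bar\partial^*)^2$ act on $\varphi$-valued $(0,q)$-forms on $X_\Gamma$, and let $h_q=\dim\ker\Delta_q$. Let $\tilde\Delta_q$ be the untwisted operator on $X$, and let $h_q^{(2)}=\dim_\Gamma\ker\tilde\Delta_q$.

By Gromov [Gr, 0.3.A and 1.4.A], the nonzero spectrum of $\tilde\Delta_q$ is bounded away from $0$. So its zeta-regularized $L^2$-determinant, taken on the orthogonal complement of the kernel, is defined. Put
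$$\mathcal T=\prod_q{\det}'(\Delta_q)^{(-1)^{q+1}q},\qquad \mathcal T^{(2)}=\prod_q{\det}^{(2)}(\tilde\Delta_q)^{(-1)^{q+1}q}.$$

**Theorem.**

(a) *The series defining $Z_{\beta,\sigma}$ converges absolutely for $\operatorname{Re}s\gg0$, and $Z_{\beta,\sigma}$ extends meromorphically to $\mathbb C$. Hence so do $Z_\beta$ and $Z$.*

(b) *The order of $Z$ at $0$ is*
$$n_0=\sum_q(-1)^{q+1}q\,\big(h_q-\dim\varphi\cdot h_q^{(2)}\big).$$
*If $n_{\beta,l}$ is the order of $Z_{\beta,l}$ at $\rho_\beta+d_{\beta,l}$, then*
$$\lim_{s\to0}s^{-n_0}Z(s)=c_0\,\frac{\mathcal T}{(\mathcal T^{(2)})^{\dim\varphi}},\qquad c_0=\prod_{\beta,l}(2d_{\beta,l})^{(-1)^ln_{\beta,l}}.$$
*All $d_{\beta,l}$ are positive. If $s$ is replaced by $s/(2d_{\beta,l})$ in the factor indexed by $(\beta,l)$, the formula holds with $c_0=1$.*

## 3. The lifting lemma

For a virtual character $\xi$ of $T$, Weyl's formula shows that
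$$\operatorname{Ind}\xi=\frac{\sum_{w\in W}\epsilon(w)\,w(e^\rho\xi)}{\sum_{w\in W}\epsilon(w)e^{w\rho}}$$
is a virtual character of $K$. We may use $\rho$ here because $\rho-\rho_K$ is $W$-invariant. By Bott [Bo], $\operatorname{Ind}\xi$ is the equivariant index of the Dolbeault operator on $K/T$ twisted by $K\times_T\xi$. The denominator factors as
$$\sum_{W}\epsilon(w)e^{w\rho}=\det(1-\,\cdot\,|\mathfrak k^{-1})\sum_{W_H}\epsilon(w)e^{w\rho}.\tag2$$

Fix a dominant $\beta\in\Psi$ and an irreducible representation $\sigma$ of $K_H$ with highest weight $\mu$. Put
$$E_\sigma=\operatorname{Ind}(e^\mu\xi_\beta),\qquad \mu+\rho=\lambda+\nu\,\frac{\beta}{|\beta|}\quad(\lambda\perp\beta),\qquad a_\sigma=|\rho|^2-|\lambda|^2.$$

**Lemma 1.**

(a) *If $0\ne Y'\in\mathfrak p_{\mathbb R}$ is not in $\mathbb R_{>0}\operatorname{Ad}(K)Y$, then $E_\sigma$ restricts to zero on the stabilizer $K_{Y'}$.*

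(b) *On $K_M$ we have $E_\sigma=\sigma\otimes(\Lambda^{\rm ev}V-\Lambda^{\rm odd}V)$.*

*Proof.* (a) The function $e^\mu\xi_\beta$ is the character of $\mathbb C_{\mu+\beta}\otimes(\Lambda^{\rm ev}-\Lambda^{\rm odd})(\mathfrak p_+/\mathfrak g_\beta)$. The map $k\mapsto\operatorname{Ad}(k)^{-1}Y'_+$ defines a $K_{Y'}$-invariant section of $K\times_T(\mathfrak p_+/\mathfrak g_\beta)$.

Since $T$ rotates $U_+$ through all phases, the hypothesis says that this section vanishes nowhere. Clifford multiplication by it is then a $K_{Y'}$-equivariant isomorphism between the even and odd twisting bundles. So their $K_{Y'}$-indices agree.

(b) On $B$, every term of the numerator with $w\beta\ne\beta$ contains the factor $1-e^\beta=0$. The denominator is nonzero on a dense subset of $B$, since no compact root is proportional to $\beta$. By (2), Weyl's formula for $K_H$, and (S1),
$$\operatorname{tr}E_\sigma(b)=\operatorname{tr}\sigma(b)\,\frac{\det(1-b|V\oplus V_1)}{\det(1-b|\mathfrak k^{-1})}=\operatorname{tr}\sigma(b)\det(1-b|V).$$

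Now suppose that $k\in K_M$ is not conjugate into $B$. By (S3) it fixes some nonzero $Z\in\mathfrak p_{M,\mathbb R}$, so $\det(1-k|V)=0$. A maximal abelian subspace of $\mathfrak p_{\mathbb R}$ containing $Y$ and $Z$ meets $\operatorname{Ad}(K)Y$ in a finite set. So (a) applies to some $Y'=Y+\varepsilon Z$, and $\operatorname{tr}E_\sigma(k)=0$ as well. ∎

## 4. The heat kernel at the identity

On each reductive group we use the Haar measure given by the Riemannian volume and the probability measure on the maximal compact subgroup.

For a representation $E$ of $K$, let $Q_t:G\to\operatorname{End}E$ be the convolution kernel of $e^{t\Omega}$ on sections of $G\times_KE$, and let $h_t=\operatorname{tr}Q_t$. Let $\operatorname{Tr}$ be the trace on $\varphi$-valued sections over $X_\Gamma$. Summing the kernel over $\Gamma$ gives
$$\theta_E(t):=\operatorname{Tr}e^{t\Omega}-\dim\varphi\,\operatorname{vol}(X_\Gamma)\,h_t(1)=\sum_{[\gamma]\ne1}\operatorname{tr}\varphi(\gamma)\,I_\gamma(t),$$
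where $I_\gamma(t)=\int_{\Gamma_\gamma\backslash G}h_t(g^{-1}\gamma g)\,dg$. These definitions extend linearly to virtual $E$. Part (a) of the next lemma and exponential volume growth give
$$\sum_{[\gamma]\ne1}|I_\gamma(t)|\le Ce^{ct-c'/t}\qquad(t>0),\quad\text{with }c'>0.\tag3$$

Put $\varpi(x)=\prod_{\alpha>0}\langle x,\alpha\rangle/\langle\rho,\alpha\rangle$. Let $G_t$ be the Euclidean heat kernel of $i\mathfrak t_{\mathbb R}$, and let $\chi_a=\chi(X_\Gamma,\mathcal O)\in\mathbb Z$.

**Lemma 2.**

(a) *For $Z\in\mathfrak p_{\mathbb R}$ and $k\in K$ we have $|Q_t(e^Zk)|\le Ct^{-m}e^{ct-|Z|^2/4t}$.*

(b) *For $E=\operatorname{Ind}\xi$,*
$$\operatorname{vol}(X_\Gamma)\,h_t(1)=\chi_a\,e^{-t|\rho|^2}\int_{i\mathfrak t_{\mathbb R}}\big(\varpi(-\partial)G_t\big)(x)\,\frac{e^{\rho(x)}\xi(e^x)}{\prod_{\beta'\in\Psi}(1-e^{\beta'(x)})}\,dx.$$

Part (b) is a form of Bismut's formula [Bi] at the identity. We prove it directly by Flensted-Jensen's duality [FJ].

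*Proof.* Let $g\mapsto g^*$ be the adjoint on $G_{\mathbb C}$ for the compact form $\mathfrak k_{\mathbb R}\oplus i\mathfrak p_{\mathbb R}$. Then $\mathcal P=\exp(\mathfrak p_{\mathbb R}\oplus i\mathfrak k_{\mathbb R})$ is the symmetric space of $G_{\mathbb C}$, with action $x\mapsto gxg^*$. By Gangolli [Ga], its heat kernel is
$$q_t(1,e^v)=(4\pi t)^{-\dim\mathfrak g/2}\,e^{-t|\rho|^2-|v|^2/4t}\,j_{\mathfrak g}(v)^{-1/2},\qquad j_{\mathfrak g}(v)={\det}_{\mathfrak g}\frac{\sinh(\operatorname{ad}v/2)}{\operatorname{ad}v/2}.$$
Extend $E$ holomorphically to $K_{\mathbb C}$ and put
$$F_t(x)=\int_{\exp i\mathfrak k_{\mathbb R}}q_t(x,y)E(y)\,dy.$$
Here $dy=j_{\mathfrak k}(v)\,dv$ for $y=e^v$. The function $F_t$ solves the heat equation on $\mathcal P$, so it is real analytic in $x$. It satisfies $F_t(kxk^*)=E(k)F_t(x)E(k^*)$ for $k\in K_{\mathbb C}$.

We claim that $Q_t$ equals $Q'_t(e^Zk):=F_t(e^Z)E(k)$. Both $G$ and $\mathcal P$ are totally real of full dimension in $G_{\mathbb C}$, and both contain $\exp\mathfrak p_{\mathbb R}$. The holomorphic Laplacian of $\langle\,,\rangle$ restricts to $\Omega$ on $G$ and to the Laplace–Beltrami operator on $\mathcal P$.

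Extend $F_t$ holomorphically near $e^Z$. By the identity theorem, $F_t(kxk')=E(k)F_t(x)E(k')$ for $k,k'\in K_{\mathbb C}$ near $1$. So the extension agrees with $Q_t'$ on $G$ near $e^Z$. Hence $\partial_tQ'_t=\Omega Q'_t$ at $e^Z$, and by equivariance everywhere.

Nonpositive curvature gives $d(e^Z,e^v)^2\ge|Z|^2+|v|^2$ for $v\in i\mathfrak k_{\mathbb R}$. This proves the bound (a) for $Q'_t$. Rescaling $Z$ and $v$ by $\sqrt t$ shows that $Q'_t$ is an approximate identity. Uniqueness of bounded solutions of the heat equation now gives $Q_t'=Q_t$.

Thus
$$h_t(1)=\int_{i\mathfrak k_{\mathbb R}}q_t(1,e^v)\,j_{\mathfrak k}(v)\operatorname{tr}E(e^v)\,dv.$$
Apply Weyl's integration formula and insert the definition of $\operatorname{Ind}\xi$. The $|W|$ terms of the numerator have equal integrals. Since $\varpi$ is harmonic, $\varpi(x/2t)G_t=\varpi(-\partial)G_t$. Since $\dim\mathfrak g=\dim\mathfrak t+2\deg\varpi$, the powers of $t$ match. We obtain (b), with $\chi_a$ replaced by a constant independent of $\xi$ and $t$.

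To find the constant, take $\xi=\prod_\Psi(1-e^{\beta'})$, so that $E=\sum(-1)^q\Lambda^q\mathfrak p_+$. The integral is then $\varpi(\rho)e^{t|\rho|^2}=e^{t|\rho|^2}$. By Kuga's lemma, $-\Omega$ is the Hodge Laplacian on forms. For trivial $\varphi$, the McKean–Singer formula therefore gives $\operatorname{Tr}e^{t\Omega}=\chi_a$. Letting $t\to0$ and using (3) shows that the constant is $\chi_a$. ∎

## 5. The geodesic terms

Every $\gamma\ne1$ in $\Gamma$ is conjugate to $e^{Y'}k$ with $0\ne Y'\in\mathfrak p_{\mathbb R}$ and $k\in K_{Y'}$. Let $LN$ be the parabolic subgroup defined by $Y'$. Its Levi factor $L=Z_G(Y')$ contains the centralizer of $\gamma$.

Write $|\det(\operatorname{Ad}x|\operatorname{Lie}N)|=e^{2\rho_N(x)}$ for $x\in L$. Let $h_t^L$ be the analogue of $h_t$ for $L$ and $E|_{K_{Y'}}$. The next lemma is Harish-Chandra's descent, applied to the heat kernel.

**Lemma 3.**
$$I_\gamma(t)=\frac{e^{-\rho_N(\gamma)-t|\rho_N|^2}}{\det(1-\gamma^{-1}|\operatorname{Lie}N)}\int_{\Gamma_\gamma\backslash L}h_t^L(x^{-1}\gamma x)\,dx.$$

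*Proof.* Use $G=LNK$ with $dg=dx\,dn\,dk$. For $y=x^{-1}\gamma x$, the map $n\mapsto y^{-1}n^{-1}yn$ is a diffeomorphism of $N$ with Jacobian $\det(1-\gamma^{-1}|\operatorname{Lie}N)$. So it suffices to show that
$$\int_NQ_t(yn)\,dn=e^{-\rho_N(y)-t|\rho_N|^2}Q_t^L(y).$$
On left $N$-invariant functions, restricted to $L$, the Casimir operator acts as
$$\Omega_L-2\partial_{\rho_N}=e^{\rho_N}(\Omega_L-|\rho_N|^2)e^{-\rho_N}.$$
Let $u$ be a smooth compactly supported section over $L/K_{Y'}$. The $N$-invariant extension of $e^{\rho_N-t|\rho_N|^2}e^{t\Omega_L}u$ solves the heat equation on $X$, and it is bounded on finite time intervals. So it is the convolution of its initial value with $Q_t$. Evaluating at $1$ gives the identity. ∎

Next we compute on $M$. Let $S$ be a $K_M$-equivariant graded Hermitian Clifford module for $\mathfrak p_{M,\mathbb R}$, with Dirac operator $D$ on $X_M$. Put
$$f_S(b)=\frac{\operatorname{str}(b|S)}{\det(1-b|\mathfrak p_M)}.$$
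For $k\in K_M$ and a convolution kernel $Q$, put $O_k(Q)=\int_{M_k\backslash M}\operatorname{str}Q(x^{-1}kx)\,dx$.

**Lemma 4.** *For $k\in B$ we have $O_k(e^{-tD^2})=\mathbf e(X_M^k)\operatorname{Av}_kf_S$. If $k$ is not $K_M$-conjugate into $B$, then $O_k(e^{-tD^2})=0$.*

*Proof.* The measure defining $O_k$ is conjugation invariant and grows at most exponentially. So $O_k$ kills supercommutators of kernels with Gaussian decay. Since $2D^2e^{-tD^2}$ is the supercommutator of $De^{-tD^2/2}$ with itself, $O_k(e^{-tD^2})$ is independent of $t$.

By convexity, $d(y,ky)\ge c\,d(y,X_M^k)$ for some $c>0$. So the integral localizes at $X_M^k$ as $t\to0$. If $\dim X_M^k$ is odd, the small-time expansion has no constant term, and the result is zero.

Otherwise we apply the local equivariant index theorem [BGV, Ch. 6]. It identifies the limit with the top-degree coefficient of the characteristic form on $X_M^k$ of an invariant power series $F$ on $\mathfrak k_M^k$. For $k\in B$ this Atiyah–Segal–Singer integrand is
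$$F(x)=\operatorname{Pf}(x)\,f_S(ke^x)\qquad(x\in\mathfrak b),$$
where $\operatorname{Pf}$ is the polynomial giving the Euler form.

Invariant characteristic forms can be compared by integrating over the compact dual of $X_M^k$. There we apply Bott's residue formula [BGV, §7.2] to a maximal torus. It expresses the integral as the value at $x=0$ of the sum of $F/\operatorname{Pf}$ over the fixed points.

If $k$ is not conjugate into $B$, there are no fixed points by (S3), and the integral is zero. If $k\in B$, the fixed points form one $W_k$-orbit. Hence $\int F\big/\int\operatorname{Pf}=\operatorname{Av}_kf_S$. ∎

Let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

**Proposition 5.** *Take $E=E_\sigma$ and $\gamma\neq1$. Then $I_\gamma=0$ unless $[\gamma]\in\mathcal E_\beta$, in which case*
$$I_\gamma(t)=e^{-ta_\sigma}\,\ell_\gamma\,g_t(\ell_\gamma)\,\frac{\chi_\gamma\operatorname{Av}_kf_\sigma\;e^{-\rho_\beta\ell_\gamma}}{\det(1-\gamma^{-1}|\mathfrak n)}.$$

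*Proof.* By Lemmas 3 and 1(a), we may assume that $Y'\in\mathbb R_{>0}Y$. Then $L=A\times M$. By Lemma 1(b), $h_t^L$ is $g_t$ times the supertrace of the kernel of $e^{t\Omega_M}$ on the Clifford module $S=\sigma\otimes\Lambda^*V$. By (S1), $f_S=f_\sigma$.

As a $\mathfrak k_M$-module, $S$ is the spinor module tensored with a graded module $\mathcal W$. Split $S=\bigoplus_rS_r$, where the Casimir operator of $\mathfrak k_M$ acts on $\mathcal W_r$ by $r-|\rho_{K_M}|^2$. Each $S_r$ is a $K_M$-stable graded Clifford submodule. Parthasarathy's formula [P] says that
$$D^2=-\Omega_M+r-|\rho_M|^2\quad\text{on }S_r.$$

Let $\delta_M$ and $\delta_{K_M}$ be the Weyl denominators. Then $\delta_Mf_{S_r}=\pm\delta_{K_M}\operatorname{str}\mathcal W_r$. The group $B$ acts on $\mathfrak k_M$ by inner automorphisms, so Weyl's formula applies on every component of $B$. It shows that all exponents in $\delta_Mf_{S_r}$ have squared length $r$. On the other hand, (S2) gives
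$$\sum_r\delta_Mf_{S_r}=\delta_Mf_\sigma=\sum_{w\in W_H}\epsilon(w)e^{w(\mu+\rho)}.$$
On $\mathfrak b$, all exponents on the right have length $|\lambda|$. Hence $f_{S_r}=0$ for $r\ne|\lambda|^2$.

Apply Lemma 4 to each $S_r$. For $k\in B$ we get
$$O_k(e^{t\Omega_M})=e^{t(|\lambda|^2-|\rho_M|^2)}\,\mathbf e(X_M^k)\operatorname{Av}_kf_\sigma,$$
and we get zero for $k$ not conjugate into $B$. The integral in Lemma 3 equals $g_t(\ell_\gamma)\operatorname{vol}(X_\gamma)O_k(e^{t\Omega_M})$. Since $|\rho|^2=|\rho_M|^2+\rho_\beta^2$, the formula follows. ∎

## 6. Meromorphic continuation

We prove part (a) of the theorem. We may assume that $\sigma$ is irreducible. For $s,x>0$,
$$\int_0^\infty e^{-ts^2}g_t(x)\,\frac{dt}t=\frac{e^{-sx}}x,\qquad \int_0^\infty e^{-ts^2}g_t(x)\,dt=\frac{e^{-sx}}{2s}.$$
By (3), Proposition 5 and Tonelli's theorem, the series for $Z_{\beta,\sigma}$ converges absolutely for large $s$, and
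$$z(s):=\log Z_{\beta,\sigma}(\rho_\beta+s)=-\int_0^\infty e^{-t(s^2-a_\sigma)}\,\theta_{E_\sigma}(t)\,\frac{dt}t.\tag4$$
It suffices to show that $z'$ extends meromorphically, with simple poles and integer residues.

Put $\xi=e^\mu\xi_\beta$ in Lemma 2(b). The fraction collapses to $e^{\mu+\rho}/(e^{-\beta}-1)$. Let $P(x)=\varpi(\lambda+x\beta/|\beta|)$. This polynomial is odd, since $\varpi\circ s_\beta=-\varpi$. Integrating by parts over $\beta^\perp$ gives
$$\begin{aligned}\operatorname{vol}(X_\Gamma)h_t(1)&=\chi_ae^{-ta_\sigma}\int_{\mathbb R}\big(P(-\partial)g_t\big)(x)\,\frac{e^{\nu x}}{e^{-|\beta|x}-1}\,dx\\&=-\chi_ae^{-ta_\sigma}\int_0^\infty\big(P(-\partial)g_t\big)(x)\sum_je^{z_jx}\,dx.\end{aligned}$$
Here $(z_j)$ lists the numbers $\nu-n|\beta|$ for $n\ge0$ and $-\nu-n|\beta|$ for $n\ge1$.

Fix a large $s_0$ and put
$$R(s)=\int_0^\infty(e^{-sx}-e^{-s_0x})\sum_je^{z_jx}\,dx=\sum_j\Big(\frac1{s-z_j}-\frac1{s_0-z_j}\Big).$$
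The last series is meromorphic on $\mathbb C$.

Write $\operatorname{Tr}e^{t\Omega}=\sum_im_ie^{-t\kappa_i}$ with $m_i\in\mathbb Z$, and let $\mathcal D=-\frac1{2s}\frac d{ds}$. Take $N$ large. Then $\mathcal D^N$ kills the even polynomial $P(s)/s$, and (4) gives
$$\begin{aligned}\mathcal D^N\frac{z'(s)}{2s}&=\int_0^\infty t^Ne^{-t(s^2-a_\sigma)}\theta_{E_\sigma}(t)\,dt\\&=\sum_i\frac{N!\,m_i}{(s^2-a_\sigma+\kappa_i)^{N+1}}+\chi_a\dim\varphi\cdot\mathcal D^N\frac{P(s)R(s)}{2s}.\end{aligned}$$
The sum converges by Weyl's law. Fubini's theorem applies to the second term because $P(-\partial)g_t$ is $xg_t(x)$ times a polynomial in $x$ and $1/t$.

Integrating $N$ times in $s^2$ yields
$$z'(s)=2s\,\Phi(s^2)+\chi_a\dim\varphi\cdot P(s)R(s).$$
Here $\Phi$ is meromorphic on $\mathbb C$, with simple poles of residue $m_i$ at the points $a_\sigma-\kappa_i$. So the first term has simple poles with integer residues. The same holds for the second term, because
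$$P(z_j)=\pm\varpi(\mu+\rho\mp n\beta)$$
is an integer by Weyl's dimension formula. This proves (a). ∎

## 7. The special value

Let $E=\sum_q(-1)^{q+1}q\Lambda^q\mathfrak p_+$. Differentiating $\prod_\Psi(1-ye^{\beta'})$ at $y=1$ gives (1). Since $\operatorname{Ind}$ fixes $W$-invariant characters,
$$E=\sum_{\beta'\in\Psi}\operatorname{Ind}\xi_{\beta'}.$$

Fix a dominant $\beta$. Let $W^H$ be the set of $w\in W$ for which $w\rho$ is $K_H$-dominant. For $w\in W^H$, let $\sigma_w$ be the representation of $K_H$ with highest weight $w\rho-\rho$. As $w$ runs over $W^H$, the root $w^{-1}\beta$ runs once over $W\beta$. By the definition of $\operatorname{Ind}$,
$$\operatorname{Ind}\xi_{w^{-1}\beta}=\epsilon(w)E_{\sigma_w}.$$
Formula (2) says that
$$\sum_{w\in W^H}\epsilon(w)\sigma_w=\sum_l(-1)^l\Lambda^l\mathfrak k^{-1}.$$

Sort both sides by the eigenvalue $-l$ of the central element $H$ of $\mathfrak k^0$. For the $w$ belonging to $l$,
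$$\nu=\frac{\langle w\rho,\beta\rangle}{|\beta|}=d_{\beta,l},\qquad a_{\sigma_w}=|w\rho|^2-|\lambda|^2=d_{\beta,l}^2.$$
In particular $d_{\beta,l}=\langle\rho,w^{-1}\beta\rangle/|\beta|>0$.

Multiplying the identities (4), we find for large $\tau$ that
$$\exp\Big(-\int_0^\infty e^{-t\tau}\theta_E(t)\frac{dt}t\Big)=\prod_{\beta,l}Z_{\beta,l}\Big(\rho_\beta+\sqrt{\tau+d_{\beta,l}^2}\Big)^{(-1)^l}.\tag5$$
By Kuga's lemma,
$$\theta_E(t)=\sum_q(-1)^{q+1}q\,\big(\operatorname{Tr}e^{-t\Delta_q}-\dim\varphi\cdot\operatorname{tr}_\Gamma e^{-t\tilde\Delta_q}\big).$$
This function is bounded, and by (3) it vanishes to infinite order at $t=0$. So (5) holds for all $\tau>0$ by analytic continuation. By the definition of zeta regularization, its left side equals
$$\prod_q\left(\frac{\det(\Delta_q+\tau)}{\det^{(2)}(\tilde\Delta_q+\tau)^{\dim\varphi}}\right)^{(-1)^{q+1}q}.$$
Split off the kernels and use the spectral gap. As $\tau\downarrow0$, this product is asymptotic to $\tau^{n_0}\,\mathcal T/(\mathcal T^{(2)})^{\dim\varphi}$.

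Since $\sqrt{\tau+d^2}=d+\tau/(2d)+O(\tau^2)$, the right side of (5) is asymptotic to
$$\prod_{\beta,l}Z_{\beta,l}\Big(\rho_\beta+d_{\beta,l}+\frac{\tau}{2d_{\beta,l}}\Big)^{(-1)^l}\sim\frac{Z(\tau)}{c_0}.$$
Comparing the two sides proves (b). ∎

## 8. Comparison with Deitmar's statement

**The weights agree.** Suppose that $\Gamma$ is neat, as in [D1], and write $\gamma=\gamma_0^{\mu_\gamma}$ with $\gamma_0$ primitive. Since $\gamma$ translates $A$ and fixes $X_M^k$, the image of $\Gamma_\gamma$ in the isometry group of $X_M^k$ is discrete. By neatness this image acts freely, and the kernel is generated by $\gamma_0$.

Thus $X_\gamma$ is a circle bundle with fibres of length $\ell_\gamma/\mu_\gamma$. By Gauss–Bonnet, its base has Euler characteristic $\mu_\gamma\chi_\gamma$. The one-form dual to the fibres is closed, so the Leray–Hirsch theorem gives
$$\chi_\gamma=\frac{\chi_1(X_\gamma)}{\mu_\gamma},\qquad \chi_1=\sum_p(-1)^{p+1}p\,b_p.$$

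By l'Hôpital's rule, $\operatorname{Av}_kf_\sigma$ is the expression with the differential operator $\tilde\omega_\gamma$ in [D1, Theorem 5.1.1]. Here $V_0$ and $V_1$ play the roles of $\mathfrak p_{M,+}$ and $\mathfrak n_-$. This is the monodromy factor of [D2]. Our $Z_\beta$ and $Z$ correspond to Deitmar's $Z_{H,\varphi}$ and $Z_\varphi$.

**Corrections.** Our statement differs from the printed Theorem 5.5.2 in four ways.

1. We use the signs of [D2] for the torsion and for $\chi_1$. Reversing these signs inverts both sides.
2. The zeta functions of [D1, §5.5] omit the monodromy factor, and one case there has a Ruelle function in place of a Selberg function. We follow [D2] on both points. The factor matters: it equals $1/2$ for a product of two surfaces.
3. The constant $c_0$ is missing in [D1], and such a constant is inserted in [D2]. For a surface with trivial $\varphi$ it equals $|\beta|$. The last sentence of the theorem gives the form without a constant.
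4. We use the shifts $\rho_\beta$ and $d_{\beta,l}$ computed above. For complex hyperbolic space with $|\beta|=2$ they are $m$ and $m-l$. These agree with [D1, Proposition 5.3.1], while the general constants printed in [D1, §5.1] do not.

The Euler products exactly as printed in [D1, §5.5] for $Z_{H,\varphi}$ are also meromorphic by part (a). Indeed, for a representation $\eta$ of $K_H$, take $\sigma=\eta\otimes\sum_j(-1)^j\Lambda^j\overline{V_0}$. Then $\operatorname{Av}_kf_\sigma=\operatorname{tr}\eta(k)$, and $Z_{\beta,\sigma}$ is the Euler product with exponents $\chi_1(X_\gamma)$. All the representations needed there are built from the $K_H$-modules $V_1$, $\overline{V_1}$ and $V_2$.
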